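\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\title{On the Picard number of smooth complex threefolds in $\PP^{5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the theorem of Barth and Larsen, a smooth subvariety of codimension two in
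$\PP^{N}$ has Picard number one when $N\geq 6$. For threefolds in $\PP^{5}$
this fails, and the question is whether the Picard number is at least bounded.
We show that it is not: every positive integer is the Picard number of a smooth
complex threefold in $\PP^{5}$. In particular, the second Betti number of these
threefolds is unbounded.
\end{abstract}

\section{Introduction}

We work over $\C$. Let $X\subset\PP^{N}$ be a smooth connected subvariety of
dimension $n$, and let $\rho(X)$ be its Picard number.

Barth \cite{Barth} and Larsen \cite{Larsen} proved that the restriction map
$$
H^{i}(\PP^{N},\Z)\to H^{i}(X,\Z)
$$
is bijective for $i\leq 2n-N$. The first Betti number left free by this theorem
is $b_{2n-N+1}(X)$. For a surface in $\PP^{4}$ it is twice the irregularity, and
whether it is bounded is a classical question. For a threefold in $\PP^{5}$ it
is $b_{2}(X)$.

In codimension two, threefolds are also the borderline case for the Picard
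number. Surfaces in $\PP^{3}$ can have arbitrarily large Picard number, whereas
$\rho(X)=1$ from dimension four on. This leads to:

\medskip

{\bf Problem}: Are $\rho(X)$ and $b_{2}(X)$ bounded as $X$ runs over the smooth
threefolds in $\PP^{5}$? Which values does $\rho(X)$ take?

\medskip

Our result answers both questions.

\begin{theo}\label{main}
Every positive integer is the Picard number of a smooth threefold in $\PP^{5}$.
Moreover, for each $r\geq 6$ there is a smooth threefold $X_{r}\subset\PP^{5}$ of
degree $r^{2}-r-3$ such that
$$
\Pic(X_{r})\simeq H^{2}(X_{r},\Z)\simeq\Z^{r+2}.
$$
\end{theo}

For comparison, the standard examples give the following values (see
\cite{Ottaviani} for the scrolls, and \cite{DP} for a survey of constructions).
\begin{itemize}
\item A complete intersection has $\rho=1$, by the Lefschetz theorem.
\item The Segre scroll $\PP^{1}\times\PP^{2}$ and the Bordiga scroll have $\rho=2$.
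\item The Palatini scroll is a $\PP^{1}$-bundle over a cubic surface, so it has
$\rho=8$.
\item The scrolls of degree 9 over K3 surfaces have $b_{2}=23$ and $\rho\leq 21$.
\end{itemize}
We know of no complex example in the literature for which larger values than
the last ones have been established.

The threefold $X_{r}$ is obtained by liaison, in the sense of Peskine and Szpiro
\cite{PS}. Take $r$ general lines in $\PP^{2}$. They give $r$ quadric surfaces on
the Segre scroll, and each quadric spans a $\PP^{3}$. We link the union of the
scroll and these $r$ linear spaces by two hypersurfaces of degree $r$. For $r=5$,
this is the construction by which Decker and Popescu \cite{DP} obtained smooth
threefolds of degree 17, and it is the closest earlier work. What we add is the
smoothness of the link for all larger $r$ and the computation of its Picard group.

Each component of a reducible threefold cuts out a divisor on a linked
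threefold. The difficulty is that the linked threefold usually has nodes on the
surfaces along which two components meet. These nodes come from the singular
locus of the blow-up of the reducible threefold. For our configuration, the
hypersurfaces of degree exactly $r$ contract this singular locus to curves
(Lemma \ref{contract}), so the intersection of two general ones misses it.

\medskip

{\it Remark.} The first group left free by the Barth--Larsen theorem is $H^{2}$
whenever $N=2n-1$. We treat only $n=3$, and the threefolds $X_{r}$ carry no
holomorphic 2-forms. So we do not answer the following.

\medskip

{\bf Question}: Is $\rho(X)$ bounded for smooth $n$-folds in $\PP^{2n-1}$, when
$n\geq 4$ is fixed? Is $h^{2}(X,\OO_{X})$ bounded for smooth threefolds in $\PP^{5}$?

\medskip

In Section \ref{residual} we give a criterion for a linked threefold to be
smooth, and we compute its Picard group. Section \ref{k3} deals with small Picard
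numbers. In Section \ref{configuration} we check the criterion for the
configuration described above. Theorem \ref{main} is deduced in Section \ref{proof}.

\medskip

{\it Notation and conventions.}
For a coherent sheaf or a vector space $\FF$, we put $\PP(\FF):=\Proj\Sym\FF$.
Thus the points of $\PP(U)$ are the hyperplanes of the vector space $U$. The
space of lines in $U$ is written $\PP_{*}(U)$. The divisor class group of a normal
variety $Z$ is $\Cl(Z)$. When we say that $f,g\in U$ are general, we mean that $f$
is general, and that $g$ is general once $f$ has been fixed.

\section{Residual threefolds in a blow-up}\label{residual}

We shall construct our threefolds in an auxiliary variety and then project them
to $\PP^{5}$. The projection is controlled by a standard fact.

\begin{lem}\label{embedding}
Let $\pi:X\to P$ be a morphism of projective schemes over $\C$. If the
scheme-theoretic fiber over each closed point is empty or a reduced point, then
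$\pi$ is a closed embedding.
\end{lem}
\begin{proof}
The morphism is proper with finite fibers, hence finite. By assumption,
$\OO_{P}\to\pi_{*}\OO_{X}$ is surjective modulo the maximal ideal of each closed
point. It is therefore surjective, by Nakayama's lemma.
\end{proof}

Let $\II$ be a non-zero ideal sheaf on $\PP^{5}$, and let
$U\subset H^{0}(\PP^{5},\II(r))$ be a subspace which generates $\II(r)$. Then
$Z:=\PP(\II(r))$ is a closed subscheme of $\PP^{5}\times\PP(U)$, with projections
\begin{equation}\label{diagram}
\begin{CD}
Z @>\psi>> \PP(U)\\
@V\pi VV\\
\PP^{5}
\end{CD}
\end{equation}
The map $\pi$ is an isomorphism outside the zero set of $\II$. We put
$H:=\pi^{*}\OO(1)$ and $M:=\psi^{*}\OO(1)$, and we regard the elements of $U$ as
sections of $M$. For $q\in\PP^{5}$, let $\mu(q):=\dim(\II\otimes\C(q))$ be the
minimal number of generators of $\II$ at $q$.

\begin{prop}\label{smooth}
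Assume that
\begin{enumerate}
\item $\mu\leq 3$ everywhere, $\dim\{\mu\geq 2\}\leq 3$ and $\dim\{\mu=3\}\leq 1$;
\item $Z$ is integral and $\dim\psi(Z)\geq 2$;
\item $\dim\psi(\Sing Z)\leq 1$.
\end{enumerate}
Let $X\subset Z$ be the common zero scheme of general $f,g\in U$. Then $X$ is a
smooth connected threefold, disjoint from $\Sing Z$, and $\pi|_{X}$ is a closed
embedding.
\end{prop}
\begin{proof}
{\it Step 1.} The scheme $X$ is the inverse image of a general linear subspace of
codimension two in $\PP(U)$. This subspace meets $\psi(Z)$ by (2), and it misses
$\psi(\Sing Z)$ by (3). Since $\dim Z=5$, Bertini's theorem shows that $X$ is
non-empty, smooth and of pure dimension three.

{\it Step 2.} The scheme-theoretic fiber of $\pi|_{X}$ over $q$ is $\PP(C_{q})$,
where $C_{q}$ is the cokernel of
$$
(f(q),g(q)):\C^{2}\to\II(r)\otimes\C(q).
$$
As $U$ generates $\II(r)$, evaluation at $q$ is a linear surjection from $U\times U$
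onto the space of $\mu(q)\times 2$ matrices. Consider the condition
$\dim C_{q}\geq 2$ on the pair $(f,g)$. It never holds if $\mu(q)=1$. If $\mu(q)=2$,
it says that a $2\times 2$ matrix vanishes, which has codimension 4. If $\mu(q)=3$,
it says that a $3\times 2$ matrix has rank at most one, which has codimension 2.
By (1), the point $q$ moves in a set of dimension at most 3 and at most 1
respectively. Hence a general pair has $\dim C_{q}\leq 1$ for all $q$, and Lemma
\ref{embedding} applies.

Finally, any two threefolds in $\PP^{5}$ meet, so $X$ is connected.
\end{proof}

For the Picard group we use the Grothendieck--Lefschetz theorem of Ravindra and
Srinivas (\cite{RS} Theorem 1):

\begin{quote}
{\it Let $W$ be a normal complex projective variety of dimension at least $4$, and
let $D$ be a general member of a base point free linear system of ample Cartier
divisors on $W$. Then the restriction map $\Cl(W)\to\Cl(D)$ is an isomorphism.}
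\end{quote}

\begin{prop}\label{picard}
In the situation of Proposition \ref{smooth}, assume further that $Z$ is normal,
and that $\psi$ is generically finite on $Z$ and on every prime divisor of $Z$.
Then the natural maps
$$
\Cl(Z)\to\Pic(X)\to H^{2}(X,\Z)
$$
are isomorphisms.
\end{prop}
\begin{proof}
Let $Z\xrightarrow{\nu}\bar{Z}\to\PP(U)$ be the Stein factorization of $\psi$. The
variety $\bar{Z}$ is normal and $\nu$ is birational. By Zariski's main theorem,
$\Exc(\nu)$ is the union of the fibers of positive dimension. No divisor is
contracted, so $\dim\Exc(\nu)\leq 3$ and $\Cl(Z)=\Cl(\bar{Z})$.

The map $\bar{Z}\to\PP(U)$ is finite, so $U$ defines a base point free system of
ample divisors on $\bar{Z}$. Put
$$
\bar{D}:=\{f=0\}\subset\bar{Z},\qquad \bar{X}:=\{f=g=0\}\subset\bar{Z}.
$$
Both are normal and irreducible by Bertini's theorems. Applying the theorem
quoted above in dimensions 5 and 4, we get
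$$
\Cl(\bar{Z})\simeq\Cl(\bar{D})\simeq\Cl(\bar{X}).
$$
Since $f,g$ are general members of a base point free system,
$\dim(X\cap\Exc(\nu))\leq 1$. Thus $X=\nu^{-1}(\bar{X})$ and $\bar{X}$ are
isomorphic outside closed subsets of codimension at least two, and
$\Cl(\bar{X})=\Cl(X)=\Pic(X)$. This gives the first isomorphism.

Next, take a projective resolution $\hat{Z}\to Z$ which is an isomorphism over the
smooth locus. Then $X$ is the complete intersection of two members of the nef and
big class $M$ on $\hat{Z}$, and we have the Koszul resolution
$$
0\to\OO_{\hat{Z}}(-2M)\to\OO_{\hat{Z}}(-M)^{\oplus 2}\to\OO_{\hat{Z}}\to\OO_{X}\to 0.
$$
By Kawamata--Viehweg vanishing, the first two terms have no cohomology in degrees
$\leq 4$. As $\hat{Z}$ is rational, $H^{j}(\OO_{\hat{Z}})=0$ for $j>0$. Hence
$H^{1}(\OO_{X})=H^{2}(\OO_{X})=0$, and the exponential sequence gives the second
isomorphism.
\end{proof}

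\section{Case of scrolls over K3 surfaces}\label{k3}

We begin by recalling the scrolls of degree 9 from the list in \cite{Ottaviani}.
Let $G\subset\PP^{14}$ be the Grassmannian of lines in $\PP^{5}$, and let
$S=G\cap\PP^{8}$ be a transversal linear section. It is a K3 surface of degree 14.
The universal line over $S$ gives a diagram
$$
\begin{CD}
X_{S} @>>> \PP^{5}\\
@VVV\\
S
\end{CD}
$$
The lines through a point $q\in\PP^{5}$ form a linear space
$G_{q}\simeq\PP^{4}$ in $G$. The fiber of $X_{S}$ over $q$ is the scheme
$G_{q}\cap\PP^{8}$, which is a linear space contained in $S$. If $S$ contains no
line, Lemma \ref{embedding} therefore embeds $X_{S}$ in $\PP^{5}$. Its Picard
number is $\rho(S)+1$.

\medskip

The next statement is a direct consequence of known results on K3 surfaces.

\begin{prop}\label{small}
Each integer $\rho$ with $2\leq\rho\leq 21$ is the Picard number of a smooth
threefold in $\PP^{5}$.
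\end{prop}
\begin{proof}
Put $k:=\rho-1$. We need a surface $S$ as above, without lines, such that
$\rho(S)=k$.

By Mukai \cite{Mukai}, a general polarized K3 surface of degree 14 is a
transversal linear section of $G$. A very general one has its Picard group
generated by the polarization, so it contains no line. Containing no line is an
open condition. Let $\Gamma$ be the primitive cohomology lattice, which has
signature $(2,19)$, and identify the period domain with the space of oriented
positive definite planes in $\Gamma_{\R}$. By the local Torelli theorem, there is a
non-empty open set $\Omega$ of this space, in the classical topology, which
consists of periods of transversal linear sections without lines.

Choose a rational plane $P_{0}\in\Omega$. As $2\leq 22-k\leq 21$, there is a rational
subspace $T\subset\Gamma_{\R}$ of dimension $22-k$ containing $P_{0}$. There are
only countably many rational subspaces, so we can find a plane $P\in\Omega$ which
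lies in $T$ but in no smaller rational subspace. By the Lefschetz theorem on
$(1,1)$-classes, the surface with period $P$ has Picard number $22-\dim T=k$.
\end{proof}

\section{Results on a reducible threefold}\label{configuration}

Let $A=\C^{2}$, with determinant pairing $[\ ,\ ]$, and let $V$ be a vector space of
dimension three. We identify $\PP^{5}$ with $\PP_{*}(A\otimes V)$. Fix $r\geq 6$ and
linear forms $u_{1},\dots,u_{r}\in V^{*}$ such that
\begin{itemize}
\item any three of them are linearly independent;
\item the points $[u_{i}]\in\PP_{*}(V^{*})$ do not all lie on a conic.
\end{itemize}
For $w\in A\otimes V$ we put $w_{i}:=(1\otimes u_{i})(w)\in A$. Any three of the
vectors $w_{i}$ form a system of coordinates on $A\otimes V$. In particular, at most
two of them vanish at a point of $\PP^{5}$. If $w$ has rank two, any three of them
span $A$. Define
$$
\Sigma:=\{[a\otimes v]\}\simeq\PP^{1}\times\PP^{2},\qquad
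\Pi_{i}:=\{w_{i}=0\}\simeq\PP^{3},\qquad
Y:=\Sigma\cup\Pi_{1}\cup\dots\cup\Pi_{r}.
$$
The intersection $Q_{i}:=\Sigma\cap\Pi_{i}$ is the quadric surface
$\{[a\otimes v]\mid u_{i}(v)=0\}$. For $i\neq j$, the intersection
$\Pi_{i}\cap\Pi_{j}$ is a line on $\Sigma$.

Let $U$ be the space of forms of degree $r$ spanned by the products
\begin{equation}\label{forms}
[w_{j},w_{k}]\prod_{m\neq j,k}\ell_{m}(w_{m})
\qquad (j\neq k,\ \ \ell_{m}\in A^{*}),
\end{equation}
and let $\II$ be the ideal sheaf which they generate. All these forms vanish on
$Y$. From now on, $Z$, $\pi$, $\psi$, $H$ and $M$ refer to the diagram
(\ref{diagram}) for this choice of $\II$ and $U$.

\begin{lem}\label{local}
The sheaf $\II$ is the ideal of the reduced scheme $Y$, and it satisfies condition
(1) of Proposition \ref{smooth}. The scheme $Z$ is integral and normal. The
exceptional prime divisors of $\pi$ are a divisor $E_{0}$ over $\Sigma$ and divisors
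$E_{i}$ over $\Pi_{i}$ $(1\leq i\leq r)$. The group $\Cl(Z)$ is free, with basis
$H,E_{0},\dots,E_{r}$.
\end{lem}
\begin{proof}
{\it Step 1.} Let $q\in\PP^{5}$. After renumbering, $w_{m}(q)\neq 0$ for all $m\geq 3$.
Choose a unimodular basis of $A$ in which all these vectors have non-zero first
coordinate, and work on the neighborhood of $q$ where this remains true. Affine
coordinates $t,x_{1},z_{1},x_{2},z_{2}$ are given there by
$$
w_{3}=(1,t),\qquad w_{i}=(x_{i},\,tx_{i}+z_{i})\quad (i=1,2).
$$
Then $[w_{3},w_{i}]=z_{i}$. We have $\Sigma=\{z_{1}=z_{2}=0\}$ and
$\Pi_{i}=\{x_{i}=z_{i}=0\}$ for $i=1,2$, and the other $\Pi_{m}$ do not meet the
neighborhood. So the ideal of $Y$ is
\begin{equation}\label{ideal}
(z_{1},z_{2})\cap(x_{1},z_{1})\cap(x_{2},z_{2})
=(z_{1}z_{2},\ x_{1}z_{2},\ x_{2}z_{1}).
\end{equation}
In (\ref{forms}), take $(j,k)=(3,1)$, let $\ell_{m}$ be the first coordinate for
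$m\geq 4$, and let $\ell_{2}$ be either coordinate. Up to units, we obtain
$z_{1}x_{2}$ and $z_{1}(tx_{2}+z_{2})$. In the same way $z_{2}x_{1}\in\II$. Thus $\II$
contains the ideal (\ref{ideal}), and so equals it.

{\it Step 2.} Up to sign, the three generators in (\ref{ideal}) are the maximal
minors of
$$
\begin{pmatrix}x_{1}&-z_{1}&0\\ x_{2}&0&-z_{2}\end{pmatrix}.
$$
Since $Y$ has codimension two, the rows generate all their relations, by the
Hilbert--Burch theorem. Hence $\mu=1$ outside $Y$, $\mu=3$ on the lines
$\Pi_{i}\cap\Pi_{j}$, and $\mu=2$ on the rest of $Y$. This is condition (1).

Over our neighborhood, $Z$ is defined in $\Aff^{5}\times\PP^{2}$ by
\begin{equation}\label{chart}
x_{1}\lambda_{0}=z_{1}\lambda_{1},\qquad x_{2}\lambda_{0}=z_{2}\lambda_{2},
\end{equation}
where $\lambda_{0},\lambda_{1},\lambda_{2}$ correspond to the generators in
(\ref{ideal}), in that order. The chart $\lambda_{0}=1$ is open in $\Aff^{5}$. In the
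chart $\lambda_{1}=1$ we eliminate $z_{1}=x_{1}\lambda_{0}$, and obtain an open subset of
$$
\Aff^{2}_{t,x_{1}}\times\{x_{2}\lambda_{0}=z_{2}\lambda_{2}\}.
$$
The chart $\lambda_{2}=1$ is symmetric to this one. Each chart is integral and normal
and meets $\pi^{-1}(\PP^{5}\setminus Y)$. So $Z$ is integral and normal.

{\it Step 3.} Outside $\bigcup Q_{i}$, the scheme $Y$ is smooth and $\pi$ is its
blow-up. The inverse image of $\bigcup Q_{i}$ has dimension three, by the values of
$\mu$. This gives the list of exceptional divisors. We obtain an exact sequence
$$
0\to\bigoplus_{i=0}^{r}\Z E_{i}\to\Cl(Z)\to\Cl(\PP^{5}\setminus Y)=\Z H\to 0,
$$
which is exact on the left because every unit on $\PP^{5}\setminus Y$ is constant.
\end{proof}

The variety $Z$ is singular along surfaces. The following lemma is the main point
of the construction.

\begin{lem}\label{contract}
We have $\dim\psi(\Sing Z)\leq 1$.
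\end{lem}
\begin{proof}
{\it Step 1.} In the chart $\lambda_{1}=1$, the singular locus of $Z$ is given by
$$
x_{2}=z_{2}=z_{1}=0,\qquad (\lambda_{0}:\lambda_{1}:\lambda_{2})=(0:1:0).
$$
It projects isomorphically onto an open subset of $Q_{2}$. The chart $\lambda_{2}=1$
gives the same picture over $Q_{1}$. Put
$Q_{i}^{\circ}:=Q_{i}\setminus\bigcup_{j\neq i}\Pi_{j}$. Then exactly one singular
point $\sigma(q)$ of $Z$ lies over each $q\in Q_{i}^{\circ}$, and these points, for
$1\leq i\leq r$, are dense in $\Sing Z$.

We determine $\psi(\sigma(q))$. We may take $i=2$, so that $x_{1}(q)\neq 0$. Write
$F\in U$ near $q$ as
$$
F=\alpha_{0}z_{1}z_{2}+\alpha_{1}x_{1}z_{2}+\alpha_{2}x_{2}z_{1}.
$$
As a section of $M$, it is $\alpha_{0}\lambda_{0}+\alpha_{1}\lambda_{1}+\alpha_{2}\lambda_{2}$,
and it vanishes at $\sigma(q)$ if and only if $\alpha_{1}(q)=0$. On the other hand,
$dF_{q}=\alpha_{1}(q)x_{1}(q)\,dz_{2}$. Therefore $\psi(\sigma(q))$ is the hyperplane
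\begin{equation}\label{hyperplane}
\{F\in U\mid dF_{q}=0\}.
\end{equation}

{\it Step 2.} Write $q=[a\otimes v]\in Q_{i}^{\circ}$. Thus $u_{i}(v)=0$ and
$$
c(v):=\prod_{m\neq i}u_{m}(v)\neq 0.
$$
We differentiate the product (\ref{forms}) at the point $a\otimes v$, where
$w_{m}=u_{m}(v)a$. If $i\notin\{j,k\}$, both factors $[w_{j},w_{k}]$ and
$\ell_{i}(w_{i})$ vanish, so the differential is zero. If $j=i$, the differential is
$$
[dw_{i},\,u_{k}(v)a]\prod_{m\neq i,k}u_{m}(v)\ell_{m}(a)
=c(v)\,[dw_{i},a]\prod_{m\neq i,k}\ell_{m}(a).
$$
The case $k=i$ differs by a sign. By linearity, for each $F\in U$ there is a binary
form $\beta_{F}$ of degree $r-2$, independent of $q\in Q_{i}^{\circ}$, such that
$$
dF_{a\otimes v}=\beta_{F}(a)\,c(v)\,[dw_{i},a].
$$
The covector $c(v)[dw_{i},a]$ is not zero. So the hyperplane (\ref{hyperplane}) is
$\{F\mid\beta_{F}(a)=0\}$, which does not depend on $v$. Hence $\psi\circ\sigma$ is
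constant along one ruling of $Q_{i}$, and its image has dimension at most one.
\end{proof}

It remains to see that $\psi$ contracts no divisor. Here we use the assumption that
the points $[u_{i}]$ do not lie on a conic.

\begin{prop}\label{injective}
The map $\psi$ is injective on $\pi^{-1}(\PP^{5}\setminus Y)$, and on a dense open
subset of each of the divisors $E_{0},\dots,E_{r}$. Consequently it is generically
finite on $Z$ and on every prime divisor of $Z$.
\end{prop}
\begin{proof}
We need two observations from linear algebra.

\begin{claim}\label{conic}
Let $w,w'\in A\otimes V$, with $w$ of rank two. If $[w_{m},w'_{m}]=0$ for all $m$, then
$w'\in\C w$.
\end{claim}
\begin{proof}
Write $w=(x,y)$ and $w'=(x',y')$ with $x,y,x',y'\in V$. The quadratic form
$xy'-yx'\in\Sym^{2}V$ vanishes at every $u_{m}$, so it is zero. As $x$ and $y$ are
linearly independent, $(x',y')$ is a multiple of $(x,y)$.
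\end{proof}

For a tuple $p=(p_{1},\dots,p_{r})$ of non-zero vectors of $A$, let $\Phi(p)$ be the
family of the numbers
$$
[p_{j},p_{k}]\prod_{m\neq j,k}\ell_{m}(p_{m}),
$$
indexed by the choices of $j$, $k$ and $\ell_{m}$.

\begin{claim}\label{tuple}
Assume that any three of the vectors $p_{m}$ span $A$, and that $\Phi(p')=c\,\Phi(p)$
with $c\neq 0$. Then $p'_{m}$ is proportional to $p_{m}$ for every $m$.
\end{claim}
\begin{proof}
Given $m$, there are indices $j,k\neq m$ with $[p_{j},p_{k}]\neq 0$. The hypothesis gives
$$
[p'_{j},p'_{k}]\bigotimes_{h\neq j,k}p'_{h}
=c\,[p_{j},p_{k}]\bigotimes_{h\neq j,k}p_{h}\neq 0,
$$
and a non-zero decomposable tensor determines its factors up to scalars.
\end{proof}

First let $[w]\notin Y$. Then $w$ has rank two, and $\psi([w])$ has homogeneous
coordinates $\Phi(w_{1},\dots,w_{r})$. By Claim \ref{tuple} they determine each $w_{m}$
up to a scalar. By Claim \ref{conic} they then determine $[w]$.

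Next let $1\leq i\leq r$. A point of $E_{i}$ over $\Pi_{i}\setminus\Sigma$ consists of a
point $[w]$ of rank two with $w_{i}=0$, and of a normal direction
$[p]\in\PP_{*}(A)$. The forms (\ref{forms}) are linear in $w_{i}$, so the image of this
point has coordinates
$$
\Phi(w_{1},\dots,w_{i-1},p,w_{i+1},\dots,w_{r}).
$$
The vectors $w_{m}$ with $m\neq i$ are pairwise independent, because any two of them
span $A$ together with $w_{i}=0$. So Claim \ref{tuple} applies, and the image determines
$[p]$ and $[w_{m}]$ for $m\neq i$. By Claim \ref{conic}, it also determines $[w]$.

Finally, consider a point of $E_{0}$ over
$[a\otimes v]\in\Sigma\setminus\bigcup\Pi_{i}$. Choose $b\in A$ with $[a,b]=1$. The
normal direction is represented by $b\otimes v'$, where $v'\notin\C v$ is well defined
up to a substitution $v'\mapsto\alpha v'+\beta v$ with $\alpha\neq 0$. Put
$s_{m}:=u_{m}(v')/u_{m}(v)$. These numbers are not all equal. Along the arc
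$a\otimes v+\varepsilon\,b\otimes v'$ we have
$w_{m}=u_{m}(v)(a+\varepsilon s_{m}b)$. Dividing the forms (\ref{forms}) by
$\varepsilon\prod_{m}u_{m}(v)$ and letting $\varepsilon\to 0$, we find that the image of
our point has coordinates
$$
(s_{k}-s_{j})\prod_{m\neq j,k}\ell_{m}(a).
$$
They determine $[a]$, and they determine $(s_{m})$ up to a substitution
$s_{m}\mapsto\alpha s_{m}+\beta$. So a second point of this kind with the same image can
be represented by the same $a$ and $b$, and by a pair $(\tilde{v},\tilde{v}')$ with
$u_{m}(\tilde{v}')/u_{m}(\tilde{v})=s_{m}$ for all $m$. Claim \ref{conic}, applied to
$(v,v')$ and $(\tilde{v},\tilde{v}')$, shows that these two pairs are proportional.
Hence the two points coincide.

The last assertion follows, since by Lemma \ref{local} a prime divisor of $Z$ either
meets $\pi^{-1}(\PP^{5}\setminus Y)$ or is one of the $E_{i}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

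Let $r\geq 6$, and keep the notation of Section \ref{configuration}. By Lemma
\ref{local}, Lemma \ref{contract} and Proposition \ref{injective}, all the hypotheses
of Propositions \ref{smooth} and \ref{picard} hold. Let $f,g\in U$ be general, and let
$X_{r}\subset Z$ be their common zero scheme. Then $\pi$ embeds $X_{r}$ in $\PP^{5}$ as
a smooth connected threefold, and
$$
H^{2}(X_{r},\Z)\simeq\Pic(X_{r})\simeq\Cl(Z)\simeq\Z^{r+2}.
$$
A basis is formed by the restrictions of $H,E_{0},\dots,E_{r}$.

We compute the degree. The subscheme $\{f=g=0\}$ of $\PP^{5}$ is supported on
$Y\cup X_{r}$, so it is a complete intersection of degree $r^{2}$. Since $M$ is
generated by $U$, the threefold $X_{r}$ is not contained in $\pi^{-1}(Y)$. Outside $Y$,
the complete intersection coincides with $X_{r}$ as a scheme. At a general point of each
component of $Y$ we have $\mu=2$, so $f$ and $g$ generate $\II$ there. Thus the
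complete intersection is generically reduced. As $\deg Y=r+3$, we get
$$
\deg X_{r}=r^{2}-r-3.
$$

The threefolds $X_{r}$ realize every Picard number $\rho\geq 8$. The values
$2\leq\rho\leq 7$ are given by Proposition \ref{small}, and $\rho=1$ by a linear
subspace. \qed

\medskip

{\it Remarks.} (1) On the smooth locus of $Z$ we have $K_{Z}=-6H+\sum_{i=0}^{r}E_{i}$
and $M=rH-\sum_{i=0}^{r}E_{i}$. By adjunction,
$$
K_{X_{r}}=(M+(r-6)H)|_{X_{r}},
$$
which is ample for $r\geq 7$.

(2) By (\ref{chart}), the ideal of $\Pi_{i}$ becomes invertible on $Z\setminus\Sing Z$.
So the projection $[w]\mapsto[w_{i}]$ extends to a morphism $X_{r}\to\PP^{1}$, whose
fibers have class $H-E_{i}$. Thus $X_{r}$ has $r$ morphisms onto $\PP^{1}$ with linearly
independent fiber classes.

(3) The degree of the two hypersurfaces cannot be raised. For $e>r$, the class
$M+(e-r)H$ is very ample on $Z$. The intersection of two general members then meets the
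surface $\Sing Z$, and it is singular there.

\begin{thebibliography}{9}

\bibitem{Barth} W. Barth, Transplanting cohomology classes in complex-projective space,
Amer. J. Math. 92 (1970), 951--967.

\bibitem{DP} W. Decker and S. Popescu, On surfaces in $\PP^{4}$ and 3-folds in
$\PP^{5}$, in: Vector bundles in algebraic geometry (Durham, 1993), London Math. Soc.
Lecture Note Ser. 208, Cambridge Univ. Press, 1995, 69--100.

\bibitem{Larsen} M. E. Larsen, On the topology of complex projective manifolds,
Invent. Math. 19 (1973), 251--260.

\bibitem{Mukai} S. Mukai, Curves, K3 surfaces and Fano 3-folds of genus $\leq 10$, in:
Algebraic geometry and commutative algebra, Vol. I, Kinokuniya, 1988, 357--377.

\bibitem{Ottaviani} G. Ottaviani, On 3-folds in $\PP^{5}$ which are scrolls,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 451--471.

\bibitem{PS} C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I,
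Invent. Math. 26 (1974), 271--302.

\bibitem{RS} G. V. Ravindra and V. Srinivas, The Grothendieck--Lefschetz theorem for
normal projective varieties, J. Algebraic Geom. 15 (2006), 563--590.

\end{thebibliography}

\end{document}
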